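\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\s}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\otc}{\otimes\cdots\otimes}
\newcommand{\sym}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On the ideal of the first secant variety of a Segre variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that the $3\times 3$ minors of flattenings
generate the ideal of the first secant variety of a Segre variety. This contains
the theorem of Landsberg and Manivel, together with its extension by Raicu to the
full conjecture of Garcia, Stillman and Sturmfels. The proof is an induction on
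the degree, based on Schur duality and two polynomial identities.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_1,\dots,A_k$ be complex vector spaces of dimension at least two, let
$V=A_1\otc A_k$, and let $X=Seg(\BP A_1\times\cdots\times\BP A_k)\subset\BP V$.
The {\it first secant variety} $\s_2(X)$ is the closure of the union of the lines
joining two points of $X$. It is irreducible, and we write $I\subset S^\bullet V^*$
for its prime ideal.

A subset $M\subset\{1,\dots,k\}$ determines a {\it flattening}
$$V=\Big(\bigotimes_{i\in M}A_i\Big)\ot\Big(\bigotimes_{i\notin M}A_i\Big),$$
which turns tensors into matrices, and points of $\s_2(X)$ into matrices of rank
at most two. So $I$ contains the ideal $J$ generated by the $3\times 3$ minors of
all flattenings. Conjecture 21 of Garcia, Stillman and Sturmfels \cite{GSS}, the
{\it GSS conjecture}, asserts that $I=J$.

\medskip

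Landsberg and Manivel \cite[Theorems 5.1 and 5.2]{LM} showed that for every $k$
the minors cut out $\s_2(X)$ as a set and span $I_3$, and that $I=J$ when $k=3$.
They used normal forms of tensors for the set-theoretic statement, and a
desingularization, Bott's theorem and Weyman's geometric method for the ideal.
Landsberg and Weyman \cite{LW} found a quick reduction of the case $k=3$ to the
classical case $k=2$, and settled $k=4$ with a computer calculation. The case
$k=5$ is due to Allman and Rhodes \cite{AR}. Raicu \cite{R} proved the conjecture
for all $k$, and more generally for Segre--Veronese varieties, which we do not
consider. His theorem has recently been applied to trace identities of diagonal
matrices \cite{AIMP}.

In this paper we prove $I=J$ for all $k$ by a single short argument, see Theorem
\ref{main}. All the assertions of \cite{LM} quoted above follow at once. We use
none of the results just mentioned, not even the case $k=2$. In \S\ref{graphs} we
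represent highest weight vectors by graphs. In \S\ref{relations} we reduce to
connected bipartite graphs, and in \S\ref{gss} we carry out the induction. In
\S\ref{cubics} we recover the decomposition of $I_3$ given in
\cite[Theorem 4.7]{LM}.

\medskip

The closest earlier work is \cite{R} (see also \cite{OR}), and we owe our plan to
it. Raicu introduced the colored graphs in this problem, discarded those with odd
cycles, merged components, and showed that a connected bipartite graph is
determined modulo flattenings by numerical data. Lemmas \ref{connect},
\ref{triangle}, \ref{odd} and \ref{key} are versions of those facts.

The simplification has three sources. First, we work with ordinary polynomials,
by the classical symbolic method \cite{GY}. A triangle is then visibly a sum of
three minors, and the generic flattenings and Young symmetrizer calculations of
\cite{R} are not needed. Second, a graph with fewer edges than vertices gives a
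polynomial divisible by a coordinate, so it never has to be put in normal form.
Third, and most important, we induct on the degree by deleting a vertex, in the
spirit of Gordan's treatment of binary forms \cite{GY}. The theorem in degree
$d-1$ takes care of everything away from that vertex, so that comparing two
bipartite graphs comes down to comparing two sets of colors.

\section{Schur duality and colored graphs}\label{graphs}

Both $I$ and $J$ are stable under $G=GL(A_1)\times\cdots\times GL(A_k)$, so it is
enough to compare their highest weight vectors. Choose a basis
$\alpha^i_0,\alpha^i_1,\dots$ of each $A_i^*$. For $M\subset\{1,\dots,k\}$ let
$T_M\in V^*$ be the coordinate whose $i$-th factor is $\alpha^i_1$ if $i\in M$,
and $\alpha^i_0$ otherwise.

We call the indices $i\in\{1,\dots,k\}$ {\it colors}. Take a set of $d$
{\it vertices}, and for each vertex $x$ take variables
$\xi_x=(\xi_x^1,\dots,\xi_x^k)$. To a polynomial $P$ of degree at most one in each
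variable we associate $\sym P\in S^dV^*$, by extending linearly the rule
$$\Big\langle\prod_x\prod_{i\in M_x}\xi_x^i\Big\rangle=\prod_x T_{M_x}.$$
This is just the multiplication map $(V^*)^{\ot d}\to S^dV^*$, with $1$ and
$\xi^i_x$ standing for $\alpha^i_0$ and $\alpha^i_1$ in the slot $x$. In particular
$\sym P$ does not change when the vertices are permuted.

At a general point of the cone over $\s_2(X)$ we have
$T_M=s\prod_{i\in M}a_i+t\prod_{i\in M}b_i$, where $s,t\in\BC$ and $a,b\in\BC^k$
are free parameters. There $\sym P$ takes the value
\begin{equation}\label{eval}
\sum_{L}s^{|L|}\,t^{d-|L|}\,
P(\xi_x=a\text{ for }x\in L,\ \ \xi_x=b\text{ for }x\notin L),
\end{equation}
the sum being over all sets $L$ of vertices.

\begin{definition}
A {\it graph} is a directed multigraph without loops, whose edges are colored so
that no two edges of the same color meet. Its {\it content} is
$e=(e_1,\dots,e_k)$, where $e_i$ is the number of edges of color $i$, and we put
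$|e|=\sum e_i$. For a graph $\Gamma$ let
$$P_\Gamma=\prod_i\ \prod_{x\to y\text{ of color }i}(\xi^i_x-\xi^i_y),
\qquad [\Gamma]=\sym{P_\Gamma}.$$
If the vertex set is a disjoint union $L\sqcup R$ and all edges go from $L$ to
$R$, we call $\Gamma$ an {\it $(L,R)$-graph}.
\end{definition}

Reversing an edge changes the sign of $[\Gamma]$. Paths, cycles and connectedness
refer to the undirected graph, and two parallel edges form a cycle.

\begin{example}
Two edges $x\to y$, of colors $1$ and $2$, give
$[\Gamma]=2(T_\emptyset T_{\{1,2\}}-T_{\{1\}}T_{\{2\}})$. For any connected
$(L,R)$-graph, with $|L|=p$ and $|R|=q$, only the terms indexed by $L$ and $R$
survive in \eqref{eval}. So the value of $[\Gamma]$ on the cone over $\s_2(X)$ is
\begin{equation}\label{value}
\big(s^pt^q+(-1)^{|e|}s^qt^p\big)\prod_i(a_i-b_i)^{e_i}.
\end{equation}
\end{example}

\begin{lemma}\label{span}
A highest weight vector $f\in S^dV^*$ either lies in $J$, or is a linear
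combination of polynomials $[\Gamma]$ for graphs $\Gamma$ on $d$ vertices, all of
the same content.
\end{lemma}

\begin{proof}
By Schur duality \cite{FH}, the highest weight vectors of weight $\pi$ in
$(A_i^*)^{\ot d}$ form an irreducible $\mathfrak S_d$-module. They are therefore
spanned by the tensors obtained by permuting the slots of
$\bigotimes_h(\alpha^i_0\wedge\cdots\wedge\alpha^i_{h-1})$, where $h$ runs over the
column lengths of $\pi$. By complete reducibility $f$ lifts to a highest weight
vector of $\bigotimes_i(A_i^*)^{\ot d}$, of weight $(\pi_1,\dots,\pi_k)$ say. The
lift is a combination of products of $k$ such tensors.

If some $\pi_i$ has a column of length at least three, each product is
skew-symmetric in three of its $A_i^*$-slots. Its image then lies in the ideal of
$3\times3$ minors of the flattening $M=\{i\}$. Otherwise $\pi_i=(d-e_i,e_i)$ for
all $i$. Since $\alpha^i_0\wedge\alpha^i_1$ in the slots $y,x$ is $\xi^i_x-\xi^i_y$,
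each product is $P_\Gamma$ for a graph of content $e$.
\end{proof}

\section{Relations among graphs}\label{relations}

We write $\equiv$ for congruence modulo $J$. Let $(xz)_l\Gamma$ be the graph
obtained from $\Gamma$ by interchanging the vertices $x$ and $z$ in the edges of
color $l$ only. If $xw$ is an edge of color $l$ and $z$ is any third vertex, we have
the Pl\"ucker relation
\begin{equation}\label{plucker}
[\Gamma]=[(xz)_l\Gamma]+[(wz)_l\Gamma].
\end{equation}
The edge $xw$ has become $zw$ in the first term and $xz$ in the second. According
as $z$ has no edge of color $l$, or has an edge $zv$ of that color,
\eqref{plucker} comes from one of the following identities, where $\xi=\xi^l$:
\begin{align*}
\xi_x-\xi_w&=(\xi_z-\xi_w)+(\xi_x-\xi_z),\\
(\xi_x-\xi_w)(\xi_z-\xi_v)&=(\xi_z-\xi_w)(\xi_x-\xi_v)+(\xi_x-\xi_z)(\xi_w-\xi_v).
\end{align*}

\begin{lemma}\label{connect}
Let $\Gamma$ be a graph on $d$ vertices, of content $e$ with $|e|\geq d-1$.
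\begin{enumerate}
\item $[\Gamma]$ is a sum of polynomials of connected graphs of content $e$.
\item If $\Gamma$ is an $(L,R)$-graph, there is a connected $(L,R)$-graph of
content $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Gamma$ is disconnected, it has too many edges to be a forest. Apply
\eqref{plucker} with $xw$ on a cycle and $z$ in another component. Deleting $xw$
does not disconnect its component, so the two components are merged in both new
graphs. In case (2), one of $x,w$ is on the same side as $z$, and interchanging it
with $z$ gives an $(L,R)$-graph again. Both claims follow by induction on the
number of components.
\end{proof}

\begin{lemma}\label{triangle}
If $\Gamma$ contains a triangle, then $[\Gamma]\in J$.
\end{lemma}

\begin{proof}
The edges $xy,yz,zx$ of the triangle have distinct colors $i,j,l$. Write
$\xi,\eta,\zeta$ for $\xi^i,\xi^j,\xi^l$, and put
$\Delta=(\xi_y-\xi_x)(\eta_y-\eta_z)(\zeta_z-\zeta_x)$. Expanding the other factors
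of $P_\Gamma$, we are reduced to showing that $\sym{\Delta Q}\in J$ for a
squarefree monomial $Q$ in the variables not occurring in $\Delta$.

The element of $G$ that interchanges $\alpha^i_0$ and $\alpha^i_1$ changes the sign
of $\xi_y-\xi_x$, and interchanges $1$ and $\xi_v$ at each vertex $v\neq x,y$. So we
may assume that $\xi_z$ does not occur in $Q$, and likewise for $\eta_x$ and
$\zeta_y$. Then $Q$ has no variable of color $i$, $j$ or $l$ at $x,y,z$.

Let $|f,g,h|$ be the determinant with rows $(f_v,g_v,h_v)$ for $v=x,y,z$. The
function $(\xi-\xi_x)(\eta-\eta_z)$ vanishes at $x$ and at $z$, whence
$$\Delta=\big|1,\,(\xi-\xi_x)(\eta-\eta_z),\,\zeta\big|
=|1,\xi\eta,\zeta|-\xi_x\,|1,\eta,\zeta|-\eta_z\,|1,\xi,\zeta|.$$
The three determinants on the right involve the sets of colors $M=\{i,j,l\}$,
$\{j,l\}$ and $\{i,l\}$ respectively. In $\Delta Q$, each is multiplied by a
monomial whose set of colors $N_v$ at $v=x,y,z$ is disjoint from $M$. So each
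contributes to $\sym{\Delta Q}$ a multiple of $\det(T_{N_v\cup M_r})_{v,r}$, where
$M_1,M_2,M_3\subset M$ are the sets of colors of its columns. This is zero or, up
to sign, a minor of the flattening $M$.
\end{proof}

\begin{lemma}\label{odd}
If $\Gamma$ contains a cycle of odd length $n$, then $[\Gamma]\in J$.
\end{lemma}

\begin{proof}
We induct on $n$, and may assume $n\geq5$. Two colors cannot alternate around an
odd cycle. So there are consecutive vertices $w,x,y,z,v$ on it such that
$wx,xy,yz$ have three distinct colors $l,i,j$. The last graph in \eqref{plucker}
contains the triangle $xyz$, so $[\Gamma]\equiv[(xz)_l\Gamma]$.

If the color of $zv$ is not $l$, then in $(xz)_l\Gamma$ the edge $wz$ shortens the
cycle to length $n-2$, and we are done.

Otherwise five consecutive edges have colors $l,i,j,l,m$, for some $m$. In
$(xz)_l\Gamma$ the cycle runs through $w,z,y,x,v$ instead, with colors $l,j,i,l,m$.
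Since $i\neq j$, by using one of these two graphs we may assume that $i\neq m$.
The previous case then applies to the four edges colored $i,j,l,m$.
\end{proof}

\section{Bipartite graphs and the GSS conjecture}\label{gss}

\begin{theorem}\label{main}
For any Segre variety $X=Seg(\BP A_1\times\cdots\times\BP A_k)$ we have $I=J$. In
particular, the $3\times3$ minors of flattenings have $\s_2(X)$ as their zero set,
they span $I_3$, and $I$ is generated by cubics.
\end{theorem}

\begin{proof}
We show that $I_d=J_d$ by induction on $d$. Both are zero for $d=0$, so let $d\geq1$
and assume that $I_{d-1}=J_{d-1}$. Under this assumption we first prove the
following.

\begin{lemma}\label{key}
Let $|L|=p\geq|R|=q$, with $p+q=d$, and let $|e|\geq d$. Any two connected
$(L,R)$-graphs $\Gamma,\Gamma'$ of content $e$ satisfy $[\Gamma]\equiv[\Gamma']$.
\end{lemma}

\begin{proof}
A spanning tree has $d-1<2p$ edges, each with one end in $L$, so it has a leaf in
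$L$. After permuting $L$ in one of the graphs, we may therefore assume that
$\Gamma-z$ and $\Gamma'-z$ are connected for the same vertex $z\in L$. Let $C$ and
$C'$ be the nonempty sets of colors at $z$ in $\Gamma$ and $\Gamma'$.

\smallskip
{\it Case 1: $C=C'$.} Give the $\xi_x$, $x\neq z$, at most two distinct values in
$\BC^k$. By connectedness, $P_\Gamma$ and $P_{\Gamma'}$ both vanish unless
$L\setminus\{z\}$ receives one value $a$ and $R$ the other value $b$. In that case
both are equal to
$$\prod_{i\in C}(\xi^i_z-b_i)(a_i-b_i)^{e_i-1}\prod_{i\notin C}(a_i-b_i)^{e_i}.$$
Write $P_\Gamma-P_{\Gamma'}=\sum_M P_M\prod_{i\in M}\xi_z^i$, where the $P_M$ are
polynomials on the other $d-1$ vertices. We have just seen that each $P_M$ vanishes
under all these substitutions, so $\sym{P_M}\in I_{d-1}=J_{d-1}$ by \eqref{eval}.
Hence $[\Gamma]-[\Gamma']=\sum_M T_M\sym{P_M}\in J$.

\smallskip
{\it Case 2: $C\cap C'\neq\emptyset$.} Let $zw$ be an edge of $\Gamma$ of color
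$l\in C\setminus C'$. The graph $\Gamma'$ shows that $e_l<p$, so some $x\in L$ has
no edge of color $l$ in $\Gamma$. By \eqref{plucker}, $[\Gamma]$ is the sum of two
terms, in which $zw$ is replaced by $xw$ and by $zx$. Without $zw$ the graph is
still connected, because $z$ has another edge. So $zx$ closes an odd cycle, and the
second term is in $J$ by Lemma \ref{odd}. The first term is a graph of the same
kind as $\Gamma$, with $l$ removed from $C$. Repeating this in both graphs, we
shrink $C$ and $C'$ to $C\cap C'$, and Case 1 applies.

\smallskip
{\it Case 3: $C\cap C'=\emptyset$.} Every color is missing at $z$ in one of the two
graphs, so $e_l\leq\min(p-1,q)$ for all $l$. Hence there is an
$(L\setminus\{z\},R)$-graph of content $e$. Delete from it an edge of some color
$i\in C$ and an edge of some color $j\in C'$. The result has $d-1$ vertices and at
least $d-2$ edges, so by Lemma \ref{connect}(2) we may replace it by a connected
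one. Each of the colors $i,j$ now misses some vertex of $R$, so we can attach $z$
by one edge of each. Case 2 applies to the resulting graph and $\Gamma$, and also
to the resulting graph and $\Gamma'$.
\end{proof}

Now let $f\in I_d$ be a highest weight vector. We must show that $f\in J$. By Lemma
\ref{span} we may assume that $f$ is a combination of graphs of content $e$.

Suppose that $|e|<d$. Every monomial of every $P_\Gamma$ has degree $|e|$, so it
misses a vertex. Thus $f=T_\emptyset\,g$ for some $g$. Since $I$ is prime and
$T_\emptyset\notin I$, we get $g\in I_{d-1}=J_{d-1}$, and $f\in J$.

Suppose that $|e|\geq d$. By Lemmas \ref{connect}(1) and \ref{odd}, $f$ is congruent
to a combination of connected bipartite graphs. Up to sign, we may direct all edges
away from a side of size $p\geq d/2$, and we may number that side $1,\dots,p$.
Lemma \ref{key} then gives
$$f\equiv\sum_{p\geq d/2}c_p[\Gamma_p],$$
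with a single graph $\Gamma_p$ for each $p$ that occurs. Since $f$ and $J$ vanish on
$\s_2(X)$, formula \eqref{value} yields
$$\sum_{p\geq d/2}c_p\big(s^pt^{d-p}+(-1)^{|e|}s^{d-p}t^p\big)=0.$$
So every $c_p$ is zero, except possibly when $p=d/2$ and $|e|$ is odd. In that case,
reverse all the edges of $\Gamma_p$ and relabel the vertices so as to interchange
the two sides. This changes the sign of $[\Gamma_p]$, but by Lemma \ref{key} it does
not change its class modulo $J$. Hence $[\Gamma_p]\in J$, and $f\in J$ in all cases.
\end{proof}

\section{Cubic equations of $\s_2(X)$}\label{cubics}

The graphs on three vertices also identify the generators as a $G$-module.

\begin{corollary}[{\cite[Theorem 4.7]{LM}}]
Let $W=S_{\pi_1}A_1^*\otc S_{\pi_k}A_k^*$ be nonzero, where $j$ of the partitions
$\pi_i$ are $(2,1)$, $l$ of them are $(1,1,1)$, and the others are $(3)$. Put
$$m=\frac{2^{j-1}+(-1)^j}{3}\ \text{ if } j>0,\qquad
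m=\frac{1+(-1)^l}{2}\ \text{ if } j=0.$$
The multiplicity of $W$ in $I_3$ is $m-1$ if $l=0$ and $j\neq1$, and is $m$ otherwise.
\end{corollary}

\begin{proof}
By Schur duality, the multiplicity of $W$ in $S^3V^*$ is the average over
$\mathfrak S_3$ of the product of the characters $\chi_{\pi_i}$, and this is $m$.
If $l>0$, all the copies lie in $J$, by the proof of Lemma \ref{span}.

Let $l=0$. For $j=0$ the highest weight vector is $T_\emptyset^3\notin I$, and for
$j=1$ we have $m=0$. For $j\geq2$, Lemmas \ref{connect} and \ref{triangle} show that
the highest weight vectors are spanned modulo $J$ by the connected $(L,R)$-graphs
with $|L|=2$ and $|R|=1$. Such graphs exist, and by \eqref{value} they all restrict
to the same nonzero function on the cone over $\s_2(X)$. So $W$ occurs exactly once
in $S^3V^*/I_3$.
\end{proof}

\end{document}
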